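\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact to remember}
\newcommand{\tr}{\operatorname{trace}}
\newcommand{\Fid}{\operatorname{Fid}}
\newcommand{\dd}{\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\Hl}{\mathcal H_\lambda}

\begin{document}
\title{Exactly Optimal Estimation\\ of a Mixed Quantum State:\\
one measurement for all invariant priors,\\ in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We identify, for every $d$ and every $N$, an exactly optimal joint measurement
on $N$ copies of an unknown $d$-dimensional mixed state. It is the highest
weight measurement of \citet{keyl06}. We prove that it is Bayes optimal for
every unitarily invariant prior, and minimax, simultaneously for a large class
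of losses. The class contains squared error, relative entropy in either order,
squared Hellinger distance, Petz's $f$-divergences and errors in leading
eigenspaces. Exact solutions of this generality were known for qubits and for
pure states. For squared error and relative entropy we give the optimal
estimator and its risk in closed form. For fidelity loss the same measurement
is always within a factor two of the optimum, and at non-degenerate spectra it
is optimal up to a term exponentially small in $N$.
\end{abstract}

\section{Introduction}

Suppose we hold $N$ copies of a $d$-dimensional quantum system in an unknown
mixed state $\rho$. We may measure them jointly in any way, and must then
report an estimate $\widehat\rho$. Our purpose is to find the best measurement
exactly, for every $N$ and $d$.

\citet{gill08} contrasts two attitudes to this problem. The statistician
optimizes Fisher information and is content with optimality as $N\to\infty$.
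The physicist fixes a symmetric prior $\pi$ and a loss, and minimizes the Bayes
risk $R^{(N)}(\pi)$ at the given $N$. Gill connected them by the inequality
$\liminf N R^{(N)}(\pi)\ge \mathbb E_\pi\,\mathcal C_G$, where $\mathcal C_G$
is the bound of \citet{holevo82}. He argued heuristically that an exact
solution, when one can be found, should also be asymptotically optimal for
other priors and locally equivalent losses. But exact solutions are scarce. They
are known for pure states \citep{massarpopescu95,hayashi98,bruss99} and for
mixed states with $d=2$ \citep{vidal99,bagan06}. In the latter case the optimal
measurement does not depend on the radial part of the prior. If only a function
of the spectrum is wanted, it is optimal to measure the Young diagram
\citep{keylwerner01}; see \citet{lahiry26} for a recent treatment.

For the whole of a mixed state with $d\ge3$, progress has been asymptotic or up
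to constants. Local asymptotic normality gives first order optimality
\citep{kahnguta09,yamagata13}. The order of the sample complexity was found by
\citet{odonnellwright16} and \citet{haah17}. The former analysed a measurement
which \citet{keyl06} had introduced for its large deviation properties.
\citet{pelecanos25} obtain several further optimal rates from it. They record a
suggestion of A.~Harrow that it is \emph{the} optimal measurement for
tomography, and remark that it is unclear how to formulate such a claim. We
give a formulation and prove it.

A little notation suffices to state the result. Call a measurement together
with an estimator a \emph{procedure}, and call it a \emph{Keyl procedure} if it
uses Keyl's measurement and reports the eigenvectors which that measurement
produces. Let $\overline R(M;\alpha)$ be the risk of a procedure $M$, averaged
uniformly over the states with spectrum $\alpha$. The risk of a Keyl procedure
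is constant on that set, and we write it $R(M;\alpha)$. We show that to every
procedure $M$ there corresponds a Keyl procedure $M^*$ with
\begin{equation}\label{main}
R(M^*;\alpha)~\le~\overline R(M;\alpha)\qquad\text{for all }\alpha
\end{equation}
and for all losses \emph{of Monge type}. These are the losses which, for given
spectra, reward overlap between leading eigenspaces of $\rho$ and of
$\widehat\rho$ linearly. They include $\tr(\rho-\widehat\rho)^2$, both relative
entropies and $1-\tr\sqrt\rho\sqrt{\widehat\rho}$. Since $M^*$ depends neither
on $\alpha$ nor on the loss, one measurement solves all these Bayes and minimax
problems at once. Only a classical problem remains, that of estimating the
spectrum from a Young diagram.

Fidelity loss, which Gill's examples use, is of Monge type when $d=2$ or the
state is pure, so those known solutions are special cases. For $d\ge3$ we prove
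that it satisfies (\ref{main}) up to a factor $2$, and also
\begin{equation}\label{mainfid}
R(M^*;\alpha)~\le~\overline R(M;\alpha)+e^{-cN}
\end{equation}
for large $N$, uniformly on compact sets of spectra with distinct positive
entries. For priors on such sets, Keyl's measurement is thus optimal to every
order in $1/N$, whereas the Holevo bound concerns the first order only. We do
not prove (\ref{main}) itself for fidelity with $d\ge3$, nor for trace distance.

The reduction to an eigenvalue problem in each irreducible representation is
the usual one for covariant problems \citep{holevo82}. The work lies in solving
that problem, and rests on two lemmas. One is a monotonicity property of
Clebsch--Gordan projections. It strengthens the one-box case of an inequality
of \citet{sra16} for normalized Schur polynomials. We prove it by a maximum
principle, for an equation related to the eigenvector flow of
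\citet{bourgadeyau17}. The other shows that this monotonicity forces the
highest weight vector to be optimal.

Section 2 describes the model and collects the facts we need. Section 3 proves
(\ref{main}) and (\ref{mainfid}), and Section 4 works out three applications.
The first lemma is proved in the appendix.

\section{Quantum statistics: the invariant i.i.d.\ case}

Throughout $d\ge2$, and $\dd U$ is the Haar probability measure on the unitary
group $U(d)$. The representation theory we use is standard and can be found in
\citet{goodmanwallach09}.

\paragraph{States, procedures and losses.}
Write the state as $\rho=U\alpha U^*$ and the estimate as
$\widehat\rho=V\beta V^*$. Here $U,V$ are unitary and $\alpha,\beta$ are real
diagonal matrices with nonincreasing entries, which we identify with vectors.
When eigenvalues coincide we regard $U$ as part of the parameter and $V$ as part
of the estimate. A procedure is a positive operator valued measure
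$M(\dd\beta,\dd V)$ on $(\mathbb C^d)^{\otimes N}$. This covers every joint
measurement followed by every randomized estimator. An invariant loss is a
measurable function $L(\alpha,\beta,V^*U)\ge0$, and
\[
\overline R(M;\alpha)=\iint L(\alpha,\beta,V^*U)\,
\tr\bigl((U\alpha U^*)^{\otimes N}M(\dd\beta,\dd V)\bigr)\,\dd U .
\]
The Bayes risk under a unitarily invariant prior $\pi$ is
$\mathbb E_\pi\overline R(M;\alpha)$.

Let $\Pi_k$ be the projection onto the first $k$ coordinates, and put
\[
O_{kr}(U)=\tr(\Pi_rU\Pi_kU^*)=\sum_{i\le r,\ j\le k}|U_{ij}|^2 .
\]
Then $O_{kr}(V^*U)$ is the overlap between the leading $k$-dimensional
eigenspace of $\rho$ and the leading $r$-dimensional eigenspace of
$\widehat\rho$. A loss is \emph{of Monge type} if
\begin{equation}\label{monge}
L(\alpha,\beta,U)=L_0(\alpha,\beta)-\sum_{k,r=1}^{d-1}
w_{kr}(\alpha,\beta)\,O_{kr}(U)\quad\text{with all }w_{kr}\ge0,
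\end{equation}
or if it is an increasing limit of nonnegative losses of this form.
\medskip

\noindent\emph{Example}: let
$L=\sum_{ij}\kappa(\alpha_j,\beta_i)|U_{ij}|^2$. The matrix $(|U_{ij}|^2)$ is
doubly stochastic, so summation by parts gives (\ref{monge}) with
\[
w_{kr}=\kappa(\alpha_k,\beta_{r+1})+\kappa(\alpha_{k+1},\beta_r)
-\kappa(\alpha_k,\beta_r)-\kappa(\alpha_{k+1},\beta_{r+1}).
\]
This is nonnegative if $\partial_x\partial_y\kappa(x,y)\le0$, which is Monge's
condition in optimal transport. The choice $\kappa=(x-y)^2$ gives
$\tr(\rho-\widehat\rho)^2$. More generally, the condition holds for
$\kappa=f(x)-f(y)-f'(y)(x-y)$ with $f$ convex, which gives the Bregman
divergences.\hfill$\square$
\medskip

\noindent\emph{Example}: the condition also holds for $\kappa=yf(x/y)$ with
$f\ge0$ convex. This gives the $f$-divergences of \citet{petz86}, among them
both relative entropies and $\tr(\sqrt\rho-\sqrt{\widehat\rho})^2$. Infinite
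values are covered by approximating $f$ from below by nonnegative convex
Lipschitz functions.\hfill$\square$

\paragraph{Keyl's measurement.}
By Schur--Weyl duality,
$\rho^{\otimes N}=\bigoplus_\lambda q_\lambda(\rho)\otimes\one_{f_\lambda}$.
The sum is over partitions $\lambda$ of $N$ with at most $d$ rows, $f_\lambda$
is a multiplicity, and $q_\lambda$ is the irreducible polynomial representation
with highest weight $\lambda$. It acts on a space $\Hl$ of dimension
$d_\lambda$, and its character is the Schur polynomial $s_\lambda$. Let $e_{ab}$
be the matrix units and $E_{ab}$ the operators representing them in the Lie
algebra, so that $E_{ab}^*=E_{ba}$. Up to phase, exactly one unit vector
$v_\lambda\in\Hl$ is annihilated by all $E_{ab}$ with $a<b$. It satisfies
\begin{equation}\label{minors}
\langle v_\lambda,q_\lambda(\rho)v_\lambda\rangle
=\prod_{k=1}^d(\det\rho_{[k]})^{\lambda_k-\lambda_{k+1}},
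\end{equation}
where $\rho_{[k]}$ is the upper left $k\times k$ block and $\lambda_{d+1}=0$.

Keyl's measurement has outcome $(\lambda,V)$ and is given by the operators
\[
d_\lambda\,q_\lambda(V)\,v_\lambda v_\lambda^*\,q_\lambda(V)^*
\otimes\one_{f_\lambda}\;\dd V .
\]
The diagram $\lambda$ has distribution
$p_\alpha(\lambda)=f_\lambda s_\lambda(\alpha)$. This is at most $d_\lambda$
times the multinomial probability of $\lambda$, and $d_\lambda$ is bounded by a
polynomial in $N$. So deviations of $\lambda/N$ from $\alpha$ of any fixed size
have exponentially small probability, uniformly in $\alpha$
\citep{keylwerner01}. A Keyl procedure reports $V\beta V^*$, where $\beta$ is
drawn from a distribution depending only on $\lambda$.

Now take any procedure $M$. Compressing it to the block $\lambda$ and taking the
normalized partial trace over the multiplicity space gives a measurement
$M_\lambda$ on $\Hl$. The measure $\nu_\lambda=\tr M_\lambda/d_\lambda$ is a
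probability measure, and by the Radon--Nikodym theorem
\[
M_\lambda(\dd\beta,\dd V)=d_\lambda\,q_\lambda(V)\,\tau_\lambda(\beta,V)\,
q_\lambda(V)^*\,\nu_\lambda(\dd\beta,\dd V)
\]
for some density matrices $\tau_\lambda(\beta,V)$. Substituting $VU$ for $U$ in
the risk, we find
\begin{equation}\label{reduce}
\overline R(M;\alpha)=\sum_\lambda p_\alpha(\lambda)\int
\tr\bigl(\tau_\lambda(\beta,V)\,W_\lambda(\alpha,\beta)\bigr)\,
\nu_\lambda(\dd\beta,\dd V),
\end{equation}
where, for those $\lambda$ with $s_\lambda(\alpha)>0$,
\begin{equation}\label{defW}
W_\lambda(\alpha,\beta)=\frac{d_\lambda}{s_\lambda(\alpha)}\int
q_\lambda(U\alpha U^*)\,L(\alpha,\beta,U)\,\dd U .
\end{equation}
Let $M^*$ be the Keyl procedure which draws $\beta$ from its marginal
distribution under $\nu_\lambda$. Its risk is (\ref{reduce}) with
$\tau_\lambda$ replaced by $v_\lambda v_\lambda^*$.

\begin{fact}\label{factreduce}
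If $v_\lambda$ is an eigenvector of $W_\lambda(\alpha,\beta)$ for its smallest
eigenvalue, for all $\lambda$ and $\beta$, then
$R(M^*;\alpha)\le\overline R(M;\alpha)$.
\end{fact}

\paragraph{Adding one box.}
Put $\delta_a=(d+1)/2-a$ and $\ell=\lambda+\delta$. The entries of $\ell$ are
strictly decreasing. Let $\lambda+e_i$ be $\lambda$ with a box added in row $i$.
The space $\Hl\otimes\mathbb C^d$ contains one copy of
$\mathcal H_{\lambda+e_i}$ for each $i$ such that $\lambda+e_i$ is a partition,
and nothing else. Let $P_i$ be the projection onto that copy. Sums over $P_i$
run over these $i$ only. The operators commuting with $U(d)$ are those of the
form $\Gamma=\sum_ig_iP_i$. One of them is
\begin{equation}\label{omega}
\Omega=\sum_{a,b}E_{ab}\otimes e_{ba}=\sum_i(\lambda_i-i+1)P_i ,
\end{equation}
whose eigenvalues decrease strictly with $i$.

For such a $\Gamma$ and a $d\times d$ matrix $x$, let $\Gamma[x]$ be the partial
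trace of $\Gamma(\one\otimes x)$ over $\mathbb C^d$. It is an operator on $\Hl$.
For instance $\Omega[e_{ab}]=E_{ab}$. Invariance of $\Gamma$ gives
\begin{equation}\label{vector}
\bigl[E_{ab},\Gamma[x]\bigr]=\Gamma[e_{ab}x-xe_{ab}].
\end{equation}
By Schur's lemma and Weyl's dimension formula, $P_i[\one]$ is the scalar
\begin{equation}\label{dimratio}
\frac{d_{\lambda+e_i}}{d_\lambda}
=\prod_{j\ne i}\frac{\ell_i-\ell_j+1}{\ell_i-\ell_j}.
\end{equation}

We can also evaluate $P_i[\Pi_r]$ at $v_\lambda$. The $U(r)$-module
$\mathcal H'$ generated by $v_\lambda$ is irreducible with highest weight
$(\lambda_1,\dots,\lambda_r)$, and it is annihilated by $E_{ab}$ for
$a\le r<b$. Hence $\Omega$ preserves $\mathcal H'\otimes\mathbb C^r$ and acts
there as the corresponding operator for $U(r)$. On this subspace $P_i$ therefore
vanishes for $i>r$, and is the corresponding projection for $U(r)$ when
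$i\le r$. Applying (\ref{dimratio}) to $U(r)$ gives the following.

\begin{fact}\label{facttheta}
We have
$\langle v_\lambda,P_i[\Pi_r]v_\lambda\rangle
=\theta_{ir}\,d_{\lambda+e_i}/d_\lambda$, where
\[
\theta_{ir}=\prod_{j>r}\frac{\ell_i-\ell_j}{\ell_i-\ell_j+1}
\quad(i\le r),\qquad\theta_{ir}=0\quad(i>r).
\]
For fixed $r$, the numbers $\theta_{ir}$ are nonincreasing in $i$.
\end{fact}

\section{An exact Bayesian optimality theorem}

\begin{theorem}\label{thmmain}
Let $d\ge2$ and $N\ge1$. For every procedure $M$, the Keyl procedure $M^*$
satisfies $R(M^*;\alpha)\le\overline R(M;\alpha)$ for every spectrum $\alpha$
and every loss of Monge type. Consequently, for each such loss, the infimum of
the Bayes risk under any unitarily invariant prior, and the minimax risk over
any unitarily invariant set of states, are unchanged if only Keyl procedures
are allowed.
\end{theorem}

The estimates made by $M^*$ have spectra which $M$ could also have reported.
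Constraints on the estimate, such as positivity or a bound on the rank, are
therefore preserved.

To apply Fact \ref{factreduce}, introduce
\begin{equation}\label{defGamma}
\Gamma_k=\frac{d_\lambda}{s_\lambda(\alpha)}\int
q_\lambda(U\alpha U^*)\otimes U\Pi_kU^*\,\dd U .
\end{equation}
For a loss of the form (\ref{monge}) we then have
\begin{equation}\label{Wmonge}
W_\lambda(\alpha,\beta)=L_0\one-\sum_{k,r}w_{kr}\,\Gamma_k[\Pi_r].
\end{equation}
The operator $\Gamma_k$ commutes with $U(d)$. Taking its trace against $P_i$
shows that its coefficient on $P_i$ is $d_\lambda/s_\lambda(\alpha)$ times the
quantity in our first lemma.

\begin{lemma}\label{lemmono}
Let $\alpha_1\ge\dots\ge\alpha_d\ge0$. For each $k$, the quantity
\[
\tr\bigl(P_i\,(q_\lambda(\alpha)\otimes\Pi_k)\bigr)\big/d_{\lambda+e_i}
\]
is nonincreasing in $i$.
\end{lemma}

The proof is in the appendix. Multiplying by $\alpha_k-\alpha_{k+1}$, with
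$\alpha_{d+1}=0$, and summing over $k$ shows that
$s_{\lambda+e_i}(\alpha)/d_{\lambda+e_i}$ is nonincreasing. That consequence is
a case of the theorem of \citet{sra16}.

When $d=2$, the operator $\Gamma_1[\Pi_1]$ is an affine function of one spin
component, and its top eigenvector is evident. For larger $d$ the weight spaces
have multiplicities, and the operators in (\ref{Wmonge}) depend on $\alpha$ in a
more complicated way. The second lemma finds the top eigenvector without
diagonalizing anything.

\begin{lemma}\label{lemtop}
Let $\Gamma=\sum_ig_iP_i$ with $g_i$ real and nonincreasing in $i$. For each
$r$, the vector $v_\lambda$ is an eigenvector of $\Gamma[\Pi_r]$ for its largest
eigenvalue.
\end{lemma}

\begin{proof}
By continuity we may take the $g_i$ strictly decreasing. By (\ref{omega}),
$\Gamma=h(\Omega)$ for a strictly increasing function $h$ on $\mathbb R$. Let
$\Lambda$ be the largest eigenvalue of $A=\Gamma[\Pi_r]$, and let $Q$ be the
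projection onto its eigenspace. By (\ref{vector}), $A$ and hence $Q$ commute with
$U(r)\times U(d-r)$. Also $[A,E_{ab}]=\Gamma[e_{ab}]$ for $a\le r<b$.

Since $A\le\Lambda$, the number
\[
\Sigma=\sum_{a\le r<b}\tr\bigl(QE_{ab}^*(A-\Lambda)E_{ab}Q\bigr)
\]
is at most zero. We now compute it in another way. Because $AQ=\Lambda Q$, we
have $(A-\Lambda)E_{ab}Q=\Gamma[e_{ab}]Q$. Put
\[
\Theta=Q\otimes\Pi_r,\qquad
\Omega_r=(\one\otimes\Pi_r)\,\Omega\,(\one\otimes\Pi_r)
=\sum_{a,b\le r}E_{ab}\otimes e_{ba}.
\]
Then
\[
\Sigma=\sum_{a\le r<b}\tr\bigl((QE_{ba}\otimes e_{ab})\,\Gamma\bigr)
=\tr\bigl(\Theta\,(\Omega-\Omega_r)\,h(\Omega)\bigr).
\]
The projection $\Theta$ commutes with $\Omega_r$, because $Q$ commutes with
$E_{ab}$ for $a,b\le r$. So we can write $\Theta=\sum_m\Theta_m$, where the
$\Theta_m$ are orthogonal projections with $\Omega_r\Theta_m=m\Theta_m$. We have
$\Theta_m\Omega\Theta_m=\Theta_m\Omega_r\Theta_m=m\Theta_m$, and hence
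$\tr(\Theta_m(\Omega-m))=0$. It follows that
\[
\Sigma=\sum_m\tr\Bigl(\Theta_m\,(\Omega-m)\bigl(h(\Omega)-h(m)\bigr)\Bigr).
\]
The function $(t-m)(h(t)-h(m))$ is positive except at $t=m$. Every term is thus
nonnegative, and since $\Sigma\le0$ every term vanishes. This forces
$(\Omega-m)\Theta_m=0$ for all $m$, so that
\[
0=(\Omega-\Omega_r)\Theta=\sum_{a\le r<b}E_{ab}Q\otimes e_{ba}.
\]
Thus $E_{ab}Q=0$ whenever $a\le r<b$. The range of $Q$ is a nonzero module for
$U(r)\times U(d-r)$, so it contains a highest weight vector for that group. This
vector is annihilated by every $E_{ab}$ with $a<b$, and is therefore a multiple
of $v_\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmain}]
By Lemma \ref{lemmono}, each $\Gamma_k$ has nonincreasing coefficients. By Lemma
\ref{lemtop}, $v_\lambda$ is a top eigenvector of every $\Gamma_k[\Pi_r]$. It is
therefore a bottom eigenvector of (\ref{Wmonge}), and Fact \ref{factreduce}
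applies. The inequality passes to increasing limits of losses by monotone
convergence. Integrating over $\alpha$ gives the Bayes statement. The minimax
statement follows because the maximum risk over the states with spectrum
$\alpha$ is at least $\overline R(M;\alpha)$.
\end{proof}

We turn to the loss $1-\Fid$, where
$\Fid(\rho,\widehat\rho)=\|\sqrt\rho\sqrt{\widehat\rho}\|_1^2$ and estimates are
required to be states. Near $\widehat\rho=\rho$ it agrees to second order with a
loss of Monge type. For that loss, $v_\lambda$ beats every other weight vector by
a margin of order $1/N$, which is enough to absorb the higher order terms.

\begin{theorem}\label{thmfid}
Let the loss be $1-\Fid$.
\begin{itemize}
\item[(a)] For all $d$, $N$, $M$ and $\alpha$ we have
$R(M^*;\alpha)\le2\,\overline R(M;\alpha)$.
\item[(b)] Let $\mathcal K$ be a compact set of spectra with distinct positive
entries. There are $c>0$ and $N_0$, depending only on $\mathcal K$, such that for
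$N\ge N_0$ and every procedure $M$ some Keyl procedure has risk at most
$\overline R(M;\alpha)+e^{-cN}$ at every $\alpha\in\mathcal K$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) The affinity $a=\tr\sqrt\rho\sqrt{\widehat\rho}$ satisfies
$\Fid\le a\le\sqrt{\Fid}$. The first inequality is H\"older's, applied to
$\rho^{1/4}\cdot\rho^{1/4}\widehat\rho^{1/4}\cdot\widehat\rho^{1/4}$ with
exponents $4,2,4$. Hence $\frac12(1-\Fid)\le1-a\le1-\Fid$, and Theorem
\ref{thmmain} applies to $1-a$.

(b) Fix a compact neighbourhood $\mathcal K'$ of $\mathcal K$ among the spectra
with distinct positive entries. In the first three steps $\alpha$, $\beta$ and
$\lambda/N$ lie in $\mathcal K'$, the number $N$ is large, and $c,C$ are positive
constants depending only on $\mathcal K'$.

For a unit vector $v\in\Hl$, let $\mathbb P_v$ and $\mathbb E_v$ refer to the
probability density
$d_\lambda\langle v,q_\lambda(U\alpha U^*)v\rangle/s_\lambda(\alpha)$ on $U(d)$.
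Then $\langle v,W_\lambda v\rangle=\mathbb E_vL$. Put $D=\sum_{k<d}\Pi_k$, so that
$D_j=d-j$, and
\[
S(U)=\sum_{k,r<d}\bigl(\min(k,r)-O_{kr}(U)\bigr)
=\tfrac12\sum_{i,j}(i-j)^2|U_{ij}|^2 .
\]
This is comparable to the squared distance from $U$ to the diagonal unitaries.
The \emph{depth} of a vector of weight $\omega$ is
$n=\sum_jD_j(\lambda_j-\omega_j)$. It is a positive integer unless the vector is
a multiple of $v_\lambda$.

\emph{Step 1: concentration.} By the Cauchy--Binet formula,
$\det(U\alpha U^*)_{[k]}$ is a convex combination of the products of $k$ distinct
entries of $\alpha$. The largest product receives weight $|\det U_{[k]}|^2$.
Moreover $\sum_k(1-|\det U_{[k]}|^2)$ is comparable to $S$, and
$\lambda_k-\lambda_{k+1}\ge cN$. So (\ref{minors}) gives
\begin{equation}\label{gauss}
e^{-CNS(U)}\le
\frac{\langle v_\lambda,q_\lambda(U\alpha U^*)v_\lambda\rangle}
{\prod_j\alpha_j^{\lambda_j}}\le e^{-cNS(U)},
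\end{equation}
and consequently $\mathbb E_{v_\lambda}S\le C/N$.

Realize $\Hl$ inside
$\bigotimes_k(\bigwedge^k\mathbb C^d)^{\otimes(\lambda_k-\lambda_{k+1})}$, where
$v_\lambda$ is a product basis vector. Fix $n_0$. A unit weight vector $v$ of depth
at most $n_0$ is a combination of polynomially many product basis vectors, each
differing from $v_\lambda$ in at most $n_0$ factors. Since the entries of $\alpha$
are bounded below, the density of $\mathbb P_v$ is at most a polynomial in $N$
times that of $\mathbb P_{v_\lambda}$. For fixed $n_0$ and $\eta>0$ it follows
from (\ref{gauss}) that $\mathbb P_v(S>\eta)$ is exponentially small, uniformly
over such $v$.

\emph{Step 2: a margin.} Let $\Gamma=\sum_{k<d}\Gamma_k=\sum_ig_iP_i$. All $d$ rows
occur in this sum, and $0\le g_i\le d$. By Step 1,
\[
\langle v_\lambda,\Gamma[\Pi_r]v_\lambda\rangle
=\mathbb E_{v_\lambda}\tr(\Pi_rUDU^*)=D_1+\dots+D_r+O(1/N).
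\]
By Fact \ref{facttheta} and (\ref{dimratio}), the left side is
$g_1+\dots+g_r+O(1/N)$. Hence $g_i=d-i+O(1/N)$, and $\Gamma-\Omega/(2N)$ has
decreasing coefficients. By Lemma \ref{lemtop}, $v_\lambda$ is a top eigenvector of
$\Gamma[D]-\sum_jD_jE_{jj}/(2N)$. Since
$\langle v,\Gamma[D]v\rangle=\tr D^2-\mathbb E_vS$, every unit weight vector $v$ of
depth $n$ satisfies
\begin{equation}\label{margin}
\mathbb E_vS\ge\mathbb E_{v_\lambda}S+\frac n{2N}.
\end{equation}

\emph{Step 3: comparison with a loss of Monge type.} Define
\begin{align*}
\phi(U)&=\Fid(\alpha,\beta)-\Fid(U\alpha U^*,\beta),\\
T(U)&=\sum_{i,j}\frac{(\alpha_j-\beta_i)^2}{2(\alpha_j+\beta_i)}
\bigl(|U_{ij}|^2-\delta_{ij}\bigr).
\end{align*}
The mixed derivative of $(x-y)^2/(2(x+y))$ is $-4xy/(x+y)^3$. So $T$ has the form
(\ref{monge}) with $c\le w_{kr}\le C$. In particular $cS\le T\le CS$, and $T-cS$
also has the form (\ref{monge}). By the two lemmas, (\ref{margin}) and Step 1,
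there are constants $c_1,C_1>0$ such that
\begin{equation}\label{marginT}
\mathbb E_vT\ge\mathbb E_{v_\lambda}T+c_1n/N,\qquad
\mathbb E_{v_\lambda}T\le C_1/N .
\end{equation}

Both $\phi$ and $T$ are smooth in $(\alpha,\beta,U)$ and invariant under
multiplication of $U$ on either side by diagonal unitaries. They therefore vanish,
together with their first derivatives in $U$, at the diagonal unitaries. When
$\beta=\alpha$ both are positive elsewhere, and at $U=e^Z$ both have the expansion
\begin{equation}\label{hessian}
\sum_{i<j}\frac{(\alpha_i-\alpha_j)^2}{\alpha_i+\alpha_j}|Z_{ij}|^2+O(\|Z\|^3).
\end{equation}
For $\phi$ this is the usual expansion of fidelity in terms of Helstrom's
information. Compactness now gives two statements. There is $c_0>0$ such that
$c_0T\le\phi\le T/c_0$ whenever $\beta$ is close enough to $\alpha$. For each
$\epsilon>0$ there is $\eta>0$ such that $|\phi-T|\le\epsilon T$ whenever
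$S\le\eta$ and $|\alpha-\beta|\le2\eta$.

Take $n_0\ge C_1/(c_0^2c_1)$, and $\epsilon$ so small that
$(1-\epsilon)c_1>2\epsilon C_1$. Take $\eta$ small enough for both statements,
and suppose $|\alpha-\beta|\le2\eta$. If $v$ has depth $n>n_0$, then
(\ref{marginT}) gives
\[
\mathbb E_v\phi\ge c_0c_1n/N>C_1/(c_0N)\ge\mathbb E_{v_\lambda}\phi .
\]
If $1\le n\le n_0$, then (\ref{marginT}) and Step 1 give
\[
\mathbb E_v\phi-\mathbb E_{v_\lambda}\phi\ge
\frac{(1-\epsilon)c_1-2\epsilon C_1}N-o(1/N)>0 .
\]
The operator $W_\lambda(\alpha,\beta)$ commutes with the diagonal unitaries, so
it has a bottom eigenvector which is a weight vector. We conclude that
$v_\lambda$ is a bottom eigenvector, for all large $N$, whenever
$|\alpha-\beta|\le2\eta$.

\emph{Step 4: the procedure.} Decrease $\eta$ so that all spectra within $2\eta$
of $\mathcal K$ lie in $\mathcal K'$. Modify $M^*$ by replacing $\beta$ with
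$\lambda/N$ whenever $|\beta-\lambda/N|>\eta$. Let $\alpha\in\mathcal K$, and
consider a term of (\ref{reduce}) with $|\lambda/N-\alpha|\le\eta'$, where
$\eta'\le\eta/2$.

If $\beta$ is kept, Step 3 shows that the new integrand does not exceed the old
one. If it is replaced, then $|\alpha-\beta|\ge\eta/2$. The old integrand is
then at least $\eta^2/16$, because
$1-\Fid\ge\frac14\|\rho-\widehat\rho\|_1^2\ge\frac14|\alpha-\beta|^2$. The new one
is at most $C(\eta'^2+1/N)$, which is smaller once $\eta'$ is small and $N$ is
large. The remaining $\lambda$ have exponentially small total probability, and
the loss is at most $1$.
\end{proof}

\section{Examples}

\subsection{Squared error and relative entropy (any $d$, any prior)}

Let $\pi$ be a unitarily invariant prior. For a given measurement, the Bayes
estimator under squared error or under the relative entropy
$\tr\rho(\log\rho-\log\widehat\rho)$ is the posterior mean
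\citep[see][]{blumekohout10}. By Theorem \ref{thmmain}, the posterior mean after
Keyl's measurement is optimal among all procedures. We can compute it.

Put $\overline s_\mu=\mathbb E_\pi s_\mu(\alpha)$, and $\overline s_\mu=0$ if
$\mu$ is not a partition. By invariance under diagonal unitaries, the posterior
mean given $(\lambda,V)$ is $V\widehat\beta V^*$ with $\widehat\beta$ diagonal.
Its partial sums are
$\widehat\beta_1+\dots+\widehat\beta_r=\langle v_\lambda,\Gamma[\Pi_r]v_\lambda\rangle$,
where
\[
\Gamma=\frac{d_\lambda}{\overline s_\lambda}\,
\mathbb E_\pi\bigl(q_\lambda(\rho)\otimes\rho\bigr)
=\sum_i\frac{d_\lambda\,\overline s_{\lambda+e_i}}
{d_{\lambda+e_i}\,\overline s_\lambda}\,P_i .
\]
Fact \ref{facttheta} gives
\begin{equation}\label{postmean}
\widehat\beta_1+\dots+\widehat\beta_r
=\sum_{i\le r}\frac{\overline s_{\lambda+e_i}}{\overline s_\lambda}
\prod_{j>r}\frac{\lambda_i-\lambda_j+j-i}{\lambda_i-\lambda_j+j-i+1}.
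\end{equation}
The smallest Bayes risks attainable by any measurement on $N$ copies are
therefore exactly
\[
\mathbb E_\pi|\alpha|^2-\sum_\lambda f_\lambda\overline s_\lambda\,
|\widehat\beta(\lambda)|^2
\qquad\text{and}\qquad
\sum_\lambda f_\lambda\overline s_\lambda\,
\mathsf H(\widehat\beta(\lambda))-\mathbb E_\pi\mathsf H(\alpha)
\]
for the two losses respectively, where $\mathsf H$ is Shannon entropy.

For instance, let $\rho$ be the marginal of a uniformly random pure state on
$\mathbb C^d\otimes\mathbb C^m$. The choice $m=d$ gives the flat prior on density
matrices. Then $\overline s_\mu/d_\mu$ is the product of $m+j-i$ over the boxes
$(i,j)$ of $\mu$, divided by $md(md+1)\cdots(md+|\mu|-1)$. Hence
$\Gamma=(m+\Omega)/(md+N)$, and the optimal estimator has eigenvalues
\[
\widehat\beta_j=\frac{\lambda_j+m}{N+md}.
\]
This is a quantum form of Laplace's rule of succession.

\subsection{Unknown $k$-dimensional subspace}

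Let $\rho=A/k$, where $A$ is an unknown projection of rank $k$. We estimate $A$
by a projection $\widehat A$ of rank $k$, with loss
$\tr(A-\widehat A)^2=2k-2O_{kk}$. Theorem \ref{thmmain} shows that it is minimax
to report $V\Pi_kV^*$ after Keyl's measurement.

Only diagrams with at most $k$ rows occur. For $r=k$ the product in
(\ref{postmean}) therefore telescopes to $(k+\xi)/(d+\xi)$, where
$\xi=\lambda_i-i+1$. Regard $\xi$ as a random variable by giving $(\lambda,i)$
the probability $f_\lambda s_{\lambda+e_i}(\alpha)$. By (\ref{omega}), $\xi$ is
then the outcome of measuring, in the state $\rho^{\otimes(N+1)}$, the sum of the
$N$ transpositions involving the last copy. Its mean is $N\tr\rho^2=N/k$. The
exact minimax risk, with its lower bound from Jensen's inequality, is
\[
2k(d-k)\,\mathbb E\frac1{d+\xi}~\ge~\frac{2k^2(d-k)}{N+kd}.
\]
For $k=1$ we have $\xi=N$, and we recover the known optimal mean fidelity
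$(N+1)/(N+d)$ for pure states.

\subsection{Fidelity and the Holevo bound}

For $d=2$ we have
$\Fid=\tr\rho\widehat\rho+2\sqrt{\det\rho\det\widehat\rho}$, which makes $1-\Fid$ a
loss of Monge type. Theorem \ref{thmmain} then recovers the finding of
\citet{vidal99} and \citet{bagan06} that one measurement is optimal for all
rotation invariant priors.

For any $d$, the same measurement also meets the statistician's criterion. Fix
$\alpha$ with distinct positive entries and take $\beta=\lambda/N$. At $U=e^Z$,
the logarithm of the ratio in (\ref{gauss}) is
\[
-\sum_{i<j}(\lambda_i-\lambda_j)(1-\alpha_j/\alpha_i)|Z_{ij}|^2+O(N\|Z\|^3).
\]
Laplace's method, with (\ref{gauss}) for domination, gives
$N\,\mathbb E|Z_{ij}|^2\to\alpha_i/(\alpha_i-\alpha_j)^2$ for $i<j$. By the
formulas of Frobenius for $f_\lambda$ and of Weyl for $s_\lambda$, the ratio of
$p_\alpha(\lambda)$ to the multinomial probability is bounded, and tends to $1$
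as $\lambda/N\to\alpha$. The error in the spectrum therefore contributes
$(d-1)/(4N)+o(1/N)$ to the risk. With (\ref{hessian}) we obtain
\begin{equation}\label{limit}
\lim_{N\to\infty}NR=\frac{d-1}4+\sum_{i<j}\frac{\alpha_i}{\alpha_i+\alpha_j}.
\end{equation}

This is the Holevo bound $\mathcal C_{H/4}$, where $H$ is Helstrom's information
matrix. Indeed, the model splits into $d-1$ classical parameters, each
contributing $\frac14$, and one pair of conjugate parameters for each $i<j$,
contributing $\frac12\bigl(1+(\alpha_i-\alpha_j)/(\alp_i+\alpha_j)\bigr)$.
For $d=2$ and a Bloch vector $\theta$, (\ref{limit}) is the value
$(3+2\|\theta\|)/4$ in \citet{gill08}.

First order attainability is already known from local asymptotic normality.
What is new is that the attaining measurement is exactly optimal at every $N$
for a loss locally equivalent to fidelity, namely the one with
$\kappa=(x-y)^2/(2(x+y))$. For fidelity itself, and any invariant prior on a
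compact set of non-degenerate spectra, Theorem \ref{thmfid} shows that no other
measurement improves on it by more than $e^{-cN}$. We conjecture that this last
error term can be removed.

\section*{Appendix: proof of monotonicity}

We prove Lemma \ref{lemmono}. Fix rows $i<i'$ to which a box can be added, and put
$\Gamma=P_i/d_{\lambda+e_i}-P_{i'}/d_{\lambda+e_{i'}}$. By continuity it is enough
to treat $\alpha=e^x$ with $x$ in the open chamber $\{x_1>\dots>x_d\}$. We do not
normalize the trace of $\alpha$. For an operator $X$ on $\Hl$ write
$\langle X\rangle=\tr(q_\lambda(e^x)X)$, and define
\[
u_j(x)=\langle\Gamma[e_{jj}]\rangle,\qquad S_k=u_1+\dots+u_k .
\]
We must show that $S_k\ge0$. Note that $S_0=0$, and that $S_d=0$ by
(\ref{dimratio}). The plan is to derive an elliptic system for the $S_k$, to check
their sign far inside the chamber, and to apply a maximum principle.

\paragraph{The equations.}
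Write $\partial_a=\partial/\partial x_a$, so that
$\langle E_{aa}X\rangle=\partial_a\langle X\rangle$. For $a\ne b$ we have
$q_\lambda(\alpha)E_{ab}=(\alpha_a/\alpha_b)E_{ab}\,q_\lambda(\alpha)$. Cyclicity
of the trace then gives
\[
\langle E_{ab}Y\rangle=\frac{\alpha_a}{\alpha_a-\alpha_b}\,
\langle[E_{ab},Y]\rangle .
\]
Using this twice, we obtain
\begin{equation}\label{twice}
\langle E_{ab}E_{ba}X\rangle
=\frac{\alpha_a}{\alpha_a-\alpha_b}(\partial_a-\partial_b)\langle X\rangle
-r_{ab}\bigl\langle[E_{ba},[E_{ab},X]]\bigr\rangle ,
\end{equation}
where
\[
r_{ab}=\frac{\alpha_a\alpha_b}{(\alpha_a-\alpha_b)^2}
=\frac1{4\sinh^2((x_a-x_b)/2)} .
\]
The Casimir operator $\sum_{a,b}E_{ab}E_{ba}$ acts on $\Hl$ as the scalar
$|\ell|^2-|\delta|^2$. Take $X=\Gamma[e_{jj}]$. By (\ref{vector}),
\[
[E_{ba},[E_{ab},X]]=(\delta_{bj}-\delta_{aj})\,\Gamma[e_{bb}-e_{aa}].
\]
Summing (\ref{twice}) over $a\ne b$ and adding the terms with $a=b$ therefore
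yields
\begin{multline*}
(|\ell|^2-|\delta|^2)\,u_j=\nabla^2u_j
+\sum_{a<b}\coth\frac{x_a-x_b}2\,(\partial_a-\partial_b)u_j\\
-2\sum_{a\ne j}r_{ja}(u_j-u_a).
\end{multline*}

The first order terms are removed by the Weyl denominator
\[
\Delta(x)=\prod_{a<b}2\sinh\frac{x_a-x_b}2=\det(e^{\delta_ax_b}).
\]
It is positive in the chamber and satisfies $\nabla^2\Delta=|\delta|^2\Delta$.
Multiplying by $\Delta$ and summing over $j\le k$, we find
\begin{equation}\label{pde}
(\nabla^2-|\ell|^2)(\Delta S_k)=2\Delta\sum_{j\le k<a}r_{ja}(u_j-u_a),
\qquad1\le k\le d-1 .
\end{equation}

\paragraph{The sign of the right side.}
We claim that the right side of (\ref{pde}) is strictly negative at any point
where
\begin{equation}\label{touch}
S_k<0\quad\text{and}\quad S_k\le S_j\text{ for all }j.
\end{equation}
Put $t_j=S_j-S_k$. Then $t_j\ge0$, $t_k=0$, $t_0=t_d>0$ and $u_j=t_j-t_{j-1}$.
Define $y_j=\sum_{a>k}r_{ja}$ for $j\le k$, and $y_a=\sum_{j\le k}r_{ja}$ for
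$a>k$. Since $r_{ja}$ decreases with $|x_j-x_a|$,
\[
0<y_1\le\dots\le y_k,\qquad y_{k+1}\ge\dots\ge y_d>0 .
\]
The sum in (\ref{pde}) equals $\sum_{j\le k}y_ju_j-\sum_{a>k}y_au_a$. By summation
by parts this is
\[
-y_1t_0-\sum_{j=1}^{k-1}(y_{j+1}-y_j)\,t_j
-\sum_{a=k+1}^{d-1}(y_a-y_{a+1})\,t_a-y_dt_d ,
\]
which is negative, as claimed.

\paragraph{Behaviour at infinity.}
The functions $z_k=S_k/s_\lambda(e^x)$ are bounded, because
$q_\lambda(e^x)/s_\lambda(e^x)$ is a density matrix. If all the gaps
$x_a-x_{a+1}$ tend to infinity, this density matrix tends to
$v_\lambda v_\lambda^*$. By Fact \ref{facttheta} we then have
\begin{equation}\label{corner}
z_k\longrightarrow(\theta_{ik}-\theta_{i'k})/d_\lambda\ge0 .
\end{equation}

The rest of the boundary is handled by a barrier. Put
\[
\Phi(x)=\Delta(x)\,s_\lambda(e^x)=\det(e^{\ell_ax_b}),\qquad
\Psi(x)=\int_{|\xi|=|\ell|}e^{\xi\cdot x}\,\dd\xi .
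\]
The first identity is Weyl's character formula, and the integral is with respect
to surface measure on a sphere in $\mathbb R^d$. Both functions are annihilated by
$\nabla^2-|\ell|^2$. The function $\Psi$ is positive everywhere. The function
$\Phi$ is positive in the chamber, is at most $d!\,e^{\ell\cdot x}$ there, and
vanishes on its walls.

Consider a sequence of points leaving every compact subset of the chamber. After
passing to a subsequence, one of three things happens.
\begin{itemize}
\item The sequence converges to a point on a wall. Then $\Psi/\Phi\to\infty$.
\item $|x|\to\infty$ and $x/|x|\to\zeta\ne\ell/|\ell|$. An open set of $\xi$ on the
sphere has $(\xi-\ell)\cdot\zeta$ bounded below by a positive constant, so again
$\Psi/\Phi\to\infty$.
\item $|x|\to\infty$ and $x/|x|\to\ell/|\ell|$. The entries of $\ell$ are strictly
decreasing, so all gaps tend to infinity and (\ref{corner}) applies.
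\end{itemize}
For every $\epsilon>0$ and every $k$, the function $z_k+\epsilon\Psi/\Phi$
therefore has nonnegative lower limit along any such sequence.

\paragraph{The maximum principle.}
Suppose one of these functions takes a negative value. Then their joint minimum
over $x$ and $1\le k\le d-1$ is a negative number $-\mu$, attained at some $k$ and
some $x^0$ in the open chamber. The functions
\[
F_j=\Delta S_j+\epsilon\Psi+\mu\Phi,\qquad1\le j\le d-1,
\]
are nonnegative throughout the chamber, and $F_k(x^0)=0$. Together with
$S_0=S_d=0$, this shows that (\ref{touch}) holds at $x^0$. By (\ref{pde}) and the
claim,
\[
(\nabla^2-|\ell|^2)F_k=(\nabla^2-|\ell|^2)(\Delta S_k)<0\quad\text{at }x^0 .
\]
But $F_k$ vanishes at $x^0$ and has an interior minimum there, so the left side is
nonnegative. This contradiction shows that $z_k+\epsilon\Psi/\Phi\ge0$ everywhere.
Letting $\epsilon\to0$ gives $S_k\ge0$, and Lemma \ref{lemmono} is proved.
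\hfill$\square$

\end{document}
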